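\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\cor}[1]{\langle #1 \rangle}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title[The elementary basis for intersection numbers, by parity]
{The elementary basis for intersection numbers:\\ a proof by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_{g,n}$ be the generating polynomial of the $\psi$-class intersection numbers on
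$\oM_{g,n}$. Eynard and Lewa\'nski conjectured that $A_{g,n}$ has degree at most $g$ in the
elementary symmetric polynomials $e_2,\dots,e_n$, and Eynard and Mitsios proved this using
determinantal formulae and Schur polynomials. We give a short proof from the string, dilaton
and first KdV equations. These build $e_1^2A_{g,n}$ from $g$ multiplications by the power sum
$p_3$ and $n-1$ applications of a join operator. The former raise the degree by at most one
each, and the latter do not raise it, for a reason of parity. As an application we derive the
Bessel function formula for Weil--Petersson volumes, with a correction in genus $g\geq 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two-dimensional gravity, the geometry of moduli spaces of curves and the theory of integrable
systems meet in the numbers
\[
\cor{\tau_{d_1}\cdots\tau_{d_n}}_g=\int_{\oM_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}.
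\]
Here $\oM_{g,n}$ is the moduli space of stable curves, of dimension $d_{g,n}=3g-3+n$, and
$\psi_i$ is the cotangent class at the $i$-th marking. The bracket is zero unless $g\geq0$,
$2g-2+n>0$ and $\sum d_i=d_{g,n}$. The link with integrable systems is the following
classical result.

\begin{theorem}[Witten \cite{W91}, Kontsevich \cite{K92}]\label{thm:WK}
The series
$U=\sum_{g,n\geq 0}\frac1{n!}\sum_{d_1,\dots,d_n}
\cor{\tau_0^2\tau_{d_1}\cdots\tau_{d_n}}_g\,t_{d_1}\cdots t_{d_n}$
solves the KdV equation
\begin{equation}\label{eq:KdV}
\frac{\partial U}{\partial t_1}
=U\frac{\partial U}{\partial t_0}+\frac1{12}\frac{\partial^3U}{\partial t_0^3}.
\end{equation}
\end{theorem}

This paper explains why \eqref{eq:KdV} forces a vanishing pattern, discovered by Eynard and
Lewa\'nski \cite{EL}, in the generating polynomials of these numbers.

\subsection{Amplitudes and the first two genera}

\begin{definition}
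For $n\geq1$ and $2g-2+n>0$, the \emph{amplitude} is the symmetric polynomial
\[
A_{g,n}(\bx)=\sum_{d_1,\dots,d_n\geq0}\cor{\tau_{d_1}\cdots\tau_{d_n}}_g\,
x_1^{d_1}\cdots x_n^{d_n}.
\]
\end{definition}

The only facts we need about these numbers besides \eqref{eq:KdV} are $\cor{\tau_0^3}_0=1$ and
the string and dilaton equations \cite{W91}: for $2g-2+n>0$,
\begin{align}
A_{g,n+1}(\bx,0)&=(x_1+\dots+x_n)\,A_{g,n}(\bx),\label{eq:string}\\
\cor{\tau_1\tau_{d_1}\cdots\tau_{d_n}}_g&=(2g-2+n)\cor{\tau_{d_1}\cdots\tau_{d_n}}_g.
\label{eq:dilaton}
\end{align}

Let $e_k$ denote the elementary symmetric polynomials, with $e_0=1$ and with $e_k=0$ when $k$
exceeds the number of variables. Put $e_\lambda=\prod_ie_{\lambda_i}$. The classical formulae
\[
A_{0,n}=e_1^{n-3},\qquad 24\,A_{1,n}=e_1^n-\sum_{k=2}^n(k-2)!\,e_k\,e_1^{n-k}
\]
are respectively constant and affine in $e_2,\dots,e_n$. This suggests a definition.

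\begin{definition}
Write a symmetric polynomial $f$ in $n$ variables as a polynomial in $e_1,\dots,e_n$. Its
\emph{length} $\ell(f)$ is its total degree in $e_2,\dots,e_n$, with $\ell(0)=-\infty$.
\end{definition}

Length is additive under products, and $\ell(e_1)=0$. From now on the letter $\lambda$ denotes
a partition, possibly empty, all of whose parts are at least $2$. It has size $|\lambda|$ and
$\ell(\lambda)$ parts.

\subsection{Results}

We give a new proof of the central statement of \cite{EL}. It was established there for
$g\leq7$ and for $n\leq3$, and conjectured in general. The first complete proof is due to
Eynard and Mitsios \cite{EM}.

\begin{theorem}[Main theorem]\label{thm:main}
For all $g\geq 0$ and $n\geq1$ with $2g-2+n>0$ we have $\ell(A_{g,n})\leq g$. Moreover, there
are rational numbers $C_g(\lambda)$, independent of $n$, such that
\begin{equation}\label{eq:main}
A_{g,n}=\sum_{\substack{|\lambda|\leq d_{g,n}\\ \ell(\lambda)\leq g}}
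C_g(\lambda)\,e_\lambda\,e_1^{d_{g,n}-|\lambda|}.
\end{equation}
\end{theorem}

The proof uses two operators on symmetric polynomials $f$ in $k\geq1$ variables. The
\emph{join operator} $T_1$ adds a variable, and $T_2$ keeps their number fixed:
\begin{align*}
(T_1f)(x_1,\dots,x_{k+1})&=\sum_{1\leq i<j\leq k+1}(x_i+x_j)\,
f(x_i+x_j,\,x_1,\dots,\widehat{x_i},\dots,\widehat{x_j},\dots,x_{k+1}),\\
(T_2f)(x_1,\dots,x_k)&=\frac{x_1^3+\dots+x_k^3}{12}\,f(x_1,\dots,x_k).
\end{align*}
Both produce symmetric polynomials. Let $\mathbf 1$ be the constant $1$, regarded as a
polynomial in one variable.

\begin{proposition}\label{prop:words}
For $n\geq1$ and $2g-2+n>0$,
\begin{equation}\label{eq:words}
e_1^2\,A_{g,n}=\sum_{(w_1,\dots,w_r)}
\frac{T_{w_1}T_{w_2}\cdots T_{w_r}\mathbf 1}{w_1(w_1+w_2)\cdots(w_1+\dots+w_r)},
\end{equation}
where the sum runs over all sequences consisting of $n-1$ ones and $g$ twos.
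\end{proposition}

\begin{proposition}\label{prop:length}
Every symmetric polynomial $f$ satisfies
\[
\ell(T_1f)\leq\ell(f),\qquad\ell(T_2f)\leq\ell(f)+1.
\]
\end{proposition}

Each term of \eqref{eq:words} contains $T_2$ exactly $g$ times, so the two propositions give
$\ell(A_{g,n})\leq g$ at once.

\subsection{Application to Weil--Petersson volumes}

In \cite{EL} the conjecture is used to express the Weil--Petersson polynomials
\[
V_{g,n}(\mathbf L)=\int_{\oM_{g,n}}
\exp\Big(2\pi^2\kappa_1+\tfrac12\sum_{i=1}^nL_i^2\psi_i\Big)
\]
through the Bessel functions $J_k$ and $I_k$. We give a short formal derivation of this
formula. Put $d=d_{g,n}$ and $\bv=(v_1,\dots,v_g)$, and define the power series
\begin{align*}
F(u,\bv)&=-e_1(\bv)+\sum_{k\geq0}e_k(\bv)
\Big(-\frac{\pi\sqrt2}{\sqrt u}\Big)^{k-1}J_{k-1}(2\pi\sqrt{2u}),\\
\cI(L)&=\sum_{k\geq0}e_k(\bv)\Big(\frac{L}{\sqrt{2u}}\Big)^kI_k(L\sqrt{2u}).
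\end{align*}
For $\ell(\lambda)\leq g$, pad $\lambda$ with zeros to $g$ entries and set
$b_\lambda=\frac{C_g(\lambda)}{g!}\sum_{\sigma\in\mathfrak S_g}
\prod_{j=1}^gv_j^{-\lambda_{\sigma(j)}}$. With sums over such $\lambda$, let
\[
B^-(\xi)=\sum_{|\lambda|\leq d}(d-|\lambda|)!\;b_\lambda\,\xi^{|\lambda|},\qquad
B^+(\xi)=\sum_{d<|\lambda|\leq2d}\frac{(-1)^{|\lambda|-d}}{(|\lambda|-d-1)!}\;
b_\lambda\,\xi^{|\lambda|}.
\]

\begin{theorem}\label{thm:WP}
For $n\geq1$ and $2g-2+n>0$,
\begin{equation}\label{eq:WP}
V_{g,n}(\mathbf L)=[u^{-1}v_1^0\cdots v_g^0]\;
\frac{B^-(F)+B^+(F)\log(F/u)}{F^{\,d+1}}\,\prod_{i=1}^n\cI(L_i),
\end{equation}
where the brackets extract a coefficient, and $1/F$ and $\log(F/u)$ are expanded in powers of
$1-F/u$. For $g\leq1$ the term $B^+$ does not contribute.
\end{theorem}

The preprint version of \cite{EL} states \eqref{eq:WP} without $B^+$ in every genus. That term
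is needed already for $V_{2,1}$, as we check in Appendix \ref{sec:checks}.

\subsection*{Structure of the paper}
Section \ref{sec:known} reviews earlier work. Section \ref{sec:KdV} derives
Proposition \ref{prop:words} from the KdV equation. Section \ref{sec:parity} proves
Proposition \ref{prop:length} and completes the proof of the main theorem.
Section \ref{sec:WP} treats Weil--Petersson volumes, and Appendix \ref{sec:checks} contains
explicit checks.

\section{Known approaches}\label{sec:known}

This section serves for comparison and attribution. Nothing in it is used in the proofs.

\subsection{The Eynard--Lewa\'nski verification}
In \cite{EL} the string and dilaton equations reduce each fixed genus to a finite computation,
which is carried out for $g\leq7$. The cases $n\leq3$ come from the closed formulae of Witten,
Dijkgraaf and Zagier. The independence of $n$ in Theorem \ref{thm:main} is also proved there,
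by the argument that we repeat at the end of Section \ref{sec:parity}.

\subsection{The Eynard--Mitsios proof}
The proof in \cite{EM}, the only earlier one known to us, starts from the determinantal formula
for the correlators in terms of Airy functions. A Laplace transform converts it into a
statement about an operator built from a Vandermonde determinant of derivatives. This operator
is then studied through Schur polynomials and Kostka numbers. That route also yields a separate
closed formula for the intersection numbers. None of these tools is needed here.

\subsection{The Liu--Xu recursion}
Our argument is closest to the work of Liu and Xu. Lemma \ref{lem:LX} below is their recursion
\cite[Proposition 2.1]{LX11}, which they solve as a sum over binary trees. They also observed
that it follows from the first KdV equation \cite{LX09}; see also \cite{Y26}. In \cite{LX09}
they prove that $A_{g,n}(s,-s,x_3,\dots,x_n)$ has degree at most $2g$ in $s$, by applying the
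recursion to each factor in a product of two amplitudes. We use the same device for products
with any number of factors, and Lemma \ref{lem:degree} shows that the main theorem is the
extension of their bound to $A_{g,n}(a+s,a-s,x_3,\dots,x_n)$.

\subsection{The two operators}
Making a quadratic equation linear by passing to all products of its unknowns is an old idea,
associated with Carleman. The operators $T_1$ and $T_2$ are, up to normalisation, the way the
two terms of the KdV flow act in the symbolic calculus of Gelfand and Dikii \cite{GD}. The
operator $T_1$ is also familiar from the join term of the cut-and-join equation \cite{GJ} and
from the additive coalescent \cite{AP}. Our contribution is the observation that $T_1$ does not
increase length, and its use through \eqref{eq:words}.

\section{Structure imposed by the KdV equation}\label{sec:KdV}

\subsection{The quadratic recursion}

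For a nonempty finite set $S$ write $x_S=(x_i)_{i\in S}$ and $X_S=\sum_{i\in S}x_i$, and put
\[
U_g(x_S)=A_{g,|S|+2}(x_S,0,0)\quad(g\geq0),\qquad U_{-1}=0.
\]
Then $U_0(x_i)=1$. By the string equation, $U_g(x_1,\dots,x_n)=e_1^2A_{g,n}$ whenever
$2g-2+n>0$.

\begin{lemma}[Liu--Xu]\label{lem:LX}
For $g\geq0$ and $S\neq\emptyset$,
\begin{equation}\label{eq:LX}
(2g+|S|-1)\,U_g(x_S)=\frac{X_S^3}{12}\,U_{g-1}(x_S)
+X_S\sum_{\{I,J\}}\ \sum_{g'+g''=g}U_{g'}(x_I)\,U_{g''}(x_J),
\end{equation}
where $\{I,J\}$ runs over the unordered partitions of $S$ into two nonempty sets.
\end{lemma}

\begin{proof}
Write $\tau_I=\prod_{i\in I}\tau_{d_i}$. The Taylor coefficients of \eqref{eq:KdV}, sorted by
genus using the dimension constraint, are
\[
\cor{\tau_1\tau_0^2\tau_S}_g=\frac1{12}\cor{\tau_0^5\tau_S}_{g-1}
+\sum_{I\sqcup J=S}\ \sum_{g'+g''=g}\cor{\tau_0^2\tau_I}_{g'}\cor{\tau_0^3\tau_J}_{g''}.
\]
Multiply by $\prod_{i\in S}x_i^{d_i}$ and sum over the $d_i$. By \eqref{eq:dilaton} the left
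side becomes $(2g+|S|)U_g(x_S)$. By \eqref{eq:string} the first term on the right becomes
$X_S^3U_{g-1}(x_S)/12$. In the sum, $I=\emptyset$ contributes zero and $J=\emptyset$
contributes $U_g(x_S)$, which we move to the left. Every other term becomes
$X_JU_{g'}(x_I)U_{g''}(x_J)$. Pairing $(I,J)$ with $(J,I)$ gives the factor $X_I+X_J=X_S$.
\end{proof}

\subsection{A linear recursion}

Fix $n\geq1$. For a symmetric polynomial $f$ in $k\geq1$ variables and an integer $h$, define
\begin{equation}\label{eq:Phi}
\Phi_h(f)=\sum_{\{S_1,\dots,S_k\}}f(X_{S_1},\dots,X_{S_k})
\sum_{\substack{g_1+\dots+g_k=h\\ g_i\geq0}}\ \prod_{i=1}^kU_{g_i}(x_{S_i}),
\end{equation}
where the first sum is over the unordered partitions of $\{1,\dots,n\}$ into $k$ nonempty
blocks. Directly from the definition,
\begin{equation}\label{eq:boundary}
\Phi_g(\mathbf 1)=U_g(x_1,\dots,x_n),\qquad
\Phi_0(f)=f\ \text{ if }k=n,\qquad
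\Phi_h(f)=0\ \text{ if }k>n\text{ or }h<0.
\end{equation}

\begin{lemma}\label{lem:linear}
We have $(2h+n-k)\,\Phi_h(f)=\Phi_h(T_1f)+\Phi_{h-1}(T_2f)$.
\end{lemma}

\begin{proof}
In each term of \eqref{eq:Phi} write $2h+n-k=\sum_i(2g_i+|S_i|-1)$, and use \eqref{eq:LX} on
the $i$-th factor in the $i$-th summand.

The first term of \eqref{eq:LX} lowers $g_i$ by one and multiplies $f$ by $X_{S_i}^3/12$.
Summing over $i$ gives $\Phi_{h-1}(T_2f)$.

The second term keeps the total genus and splits $S_i$ into two blocks $I$ and $J$, with
coefficient $(X_I+X_J)f(X_I+X_J,\dots)$. A partition into $k$ blocks with one block split in
two is the same as a partition into $k+1$ blocks with a chosen unordered pair of blocks.
Summing over this pair is the definition of $T_1f$, so these terms add up to $\Phi_h(T_1f)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:words}]
Start from $e_1^2A_{g,n}=\Phi_g(\mathbf 1)$ and apply Lemma \ref{lem:linear} repeatedly,
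discarding the terms with $k>n$ or $h<0$. Each step divides by the weight $2h+n-k$, applies
$T_1$ or $T_2$, and lowers the weight by $1$ or $2$ respectively. The weight stays positive
until $(h,k)=(0,n)$, where $\Phi_0$ is the identity. By then $T_1$ has been applied $n-1$ times
and $T_2$ has been applied $g$ times. In the term $T_{w_1}\cdots T_{w_r}\mathbf 1$, the weight
just before $T_{w_i}$ is applied equals $w_1+\dots+w_i$. This is \eqref{eq:words}.
\end{proof}

\section{Proof of the main theorem}\label{sec:parity}

\subsection{Length as a degree}

Length can be read off by moving two variables in opposite directions.

\begin{lemma}\label{lem:degree}
If $f$ is a symmetric polynomial in $n\geq2$ variables, then
\[
\deg_sf(a+s,\,a-s,\,x_3,\dots,x_n)=2\,\ell(f).
\]
\end{lemma}

\begin{proof}
Let $e'_j$ be the elementary symmetric polynomials in $x_3,\dots,x_n$. The substitution gives
\[
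e_1=2a+e'_1,\qquad e_j=(a^2-s^2)\,e'_{j-2}+2a\,e'_{j-1}+e'_j\quad(2\leq j\leq n).
\]
Assume $f\neq0$, put $m=\ell(f)$, and let $P(e_1;e_2,\dots,e_n)\neq0$ be the part of $f$ that
is homogeneous of degree $m$ in $e_2,\dots,e_n$. The degree in $s$ is at most $2m$, and the
coefficient of $s^{2m}$ is
\[
(-1)^m\,P(2a+e'_1;\,1,\,e'_1,\dots,e'_{n-2}).
\]
A nonzero homogeneous polynomial stays nonzero when one of its variables is set to $1$, and
$2a+e'_1,e'_1,\dots,e'_{n-2}$ are algebraically independent. So this coefficient is not zero.
\end{proof}

\subsection{The parity argument}

\begin{proof}[Proof of Proposition \ref{prop:length}]
The bound for $T_2$ is Newton's identity $\sum_i x_i^3=e_1^3-3e_1e_2+3e_3$.

For $T_1$, assume $f\neq0$ and put $m=\ell(f)$. Substitute $x_1=a+s$ and $x_2=a-s$ in the sum
defining $T_1f$. The term $\{i,j\}=\{1,2\}$ does not depend on $s$. In any other term exactly
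two arguments of $f$ depend on $s$, and they have the form $b+s$ and $c-s$. At such a point
$e_1$ is independent of $s$ and every other elementary symmetric polynomial has degree at most
$2$ in $s$. Hence $f$ has degree at most $2m$ there. The factor $x_i+x_j$ adds at most one to
this degree. By Lemma \ref{lem:degree},
\[
2\,\ell(T_1f)\leq2m+1,
\]
and therefore $\ell(T_1f)\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:length} every term of \eqref{eq:words} has length at most $g$. Thus
$\ell(A_{g,n})=\ell(e_1^2A_{g,n})\leq g$.

For $\lambda$ with parts at most $n$, let $C_{g,n}(\lambda)$ be the coefficient of
$e_\lambda e_1^{d_{g,n}-|\lambda|}$ in $A_{g,n}$, taken to be zero if $|\lambda|>d_{g,n}$.
Setting $x_{n+1}=0$ kills $e_{n+1}$ and preserves $e_1,\dots,e_n$, so \eqref{eq:string} gives
$C_{g,n+1}(\lambda)=C_{g,n}(\lambda)$. Call the common value $C_g(\lambda)$. Since
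$e_\lambda=0$ when a part of $\lambda$ exceeds $n$, we obtain \eqref{eq:main}.
\end{proof}

\section{Application: Weil--Petersson volumes}\label{sec:WP}

We use the standard conversion of $\kappa$-classes into $\psi$-classes \cite{AC,KMZ}. With
$\theta_k=-(-2\pi^2)^k/k!$, it reads
\begin{equation}\label{eq:kappa}
\int_{\oM_{g,n}}e^{2\pi^2\kappa_1}\prod_{i=1}^n\psi_i^{d_i}
=\sum_{p\geq0}\frac1{p!}\sum_{k_1,\dots,k_p\geq2}\theta_{k_1-1}\cdots\theta_{k_p-1}\,
\cor{\tau_{d_1}\cdots\tau_{d_n}\tau_{k_1}\cdots\tau_{k_p}}_g.
\end{equation}
The proof follows the plan of \cite{EL}, with formal series in place of contour integrals.

\begin{proof}[Proof of Theorem \ref{thm:WP}]
Define linear maps on polynomials in $y$ by
\[
\alpha_L(y^k)=\frac{L^{2k}}{2^kk!},\qquad
\beta(1)=\beta(y)=0,\qquad\beta(y^k)=\theta_{k-1}\quad(k\geq2).
\]
By \eqref{eq:kappa}, $V_{g,n}$ is obtained from $\sum_pA_{g,n+p}(\by)/p!$ by applying
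$\alpha_{L_i}$ in the variable $y_i$ for $i\leq n$, and $\beta$ in the other $p$ variables. For
$p>d$ this kills every polynomial of degree $d+p$. So when we insert \eqref{eq:main}, only
partitions with $|\lambda|\leq2d$ matter.

Let
\[
K(y)=e^{uy}\prod_{j=1}^g(1+v_jy)=\sum_{j,k\geq0}\frac{u^j}{j!}\,e_k(\bv)\,y^{j+k}.
\]
For $\ell(\lambda)\leq g$ and $\bv^\lambda=v_1^{\lambda_1}\cdots v_g^{\lambda_g}$ we have
\[
e_\lambda(\by)\,e_1(\by)^q=q!\,[u^q\bv^\lambda]\prod_iK(y_i).
\]
The series $J_k(2x)=\sum_j\frac{(-1)^jx^{2j+k}}{j!(j+k)!}$ and
$I_k(2x)=\sum_j\frac{x^{2j+k}}{j!(j+k)!}$, with the convention $1/(-1)!=0$, give
\[
\alpha_L(K)=\cI(L),\qquad
G:=\beta(K)=\sum_{j+k\geq2}\theta_{j+k-1}\frac{u^j}{j!}\,e_k(\bv)=u-F.
\]
All monomials of $z=G/u=1-F/u$ have positive total degree in $(u,\bv)$, so power series in $z$
are well defined. Taking $q=d-|\lambda|+p$, we find
\begin{equation}\label{eq:WPsum}
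V_{g,n}=\sum_{\substack{|\lambda|\leq2d\\ \ell(\lambda)\leq g}}C_g(\lambda)\,
[u^{-1}\bv^\lambda]\;R_{d-|\lambda|}\prod_{i=1}^n\cI(L_i),\qquad
R_m=u^{-m-1}\!\!\sum_{p\geq\max(0,-m)}\!\!\frac{(m+p)!}{p!}\,z^p.
\end{equation}

For $m\geq0$ the binomial series gives $R_m=m!\,F^{-m-1}$. For $m=-r-1<0$, the sum over $p$ and
the series $\frac{(-1)^{r+1}}{r!}(1-z)^r\log(1-z)$ both have $(r+1)$-th derivative $1/(1-z)$.
They therefore differ by a polynomial $Q(z)$ of degree at most $r$, and
\[
R_{-r-1}=\frac{(-1)^{r+1}}{r!}\,F^r\log(F/u)+u^rQ(G/u).
\]
The last term has no negative powers of $u$, so it does not contribute to \eqref{eq:WPsum}.
On series symmetric in $\bv$, the operation $C_g(\lambda)[\bv^\lambda]$ amounts to multiplying
by $b_\lambda$ and taking the constant term in $\bv$. This proves \eqref{eq:WP}.

If $g\leq1$, then $u$ divides $G$. In that case $R_m$ has no negative powers of $u$ for $m<0$,
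and $B^+$ drops out.
\end{proof}

\begin{remark}
Partitions with $|\lambda|>d$ do appear in the formula of \cite{EL} for general times. They are
discarded in the Weil--Petersson case on the ground that $F$ vanishes at $u=0$. This holds for
$g\leq1$, but for $g=2$ one has $F(0,\bv)=-2\pi^2v_1v_2$.
\end{remark}

\appendix

\section{Explicit checks}\label{sec:checks}

\subsection{Small cases of Proposition \ref{prop:words}}
For $g=0$ there is a single sequence, and $T_1^{n-1}\mathbf 1=(n-1)!\,e_1^{n-1}$ gives
$A_{0,n}=e_1^{n-3}$. For $n=1$ there is again a single sequence, which gives
$A_{g,1}=x^{3g-2}/(24^gg!)$. For $(g,n)=(1,2)$ we get
\[
e_1^2A_{1,2}=\frac{T_1T_2\mathbf 1}{1\cdot3}+\frac{T_2T_1\mathbf 1}{2\cdot3}
=\frac{e_1^4}{36}+\frac{e_1(e_1^3-3e_1e_2)}{72}=e_1^2\,\frac{e_1^2-e_2}{24}.
\]

\subsection{The term $B^+$ in genus two}
The classical values $\cor{\tau_4}_2=\frac1{1152}$, $\cor{\tau_2\tau_3}_2=\frac{29}{5760}$ and
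$\cor{\tau_2^3}_2=\frac7{240}$, together with \eqref{eq:string} and \eqref{eq:dilaton}, give
\[
1152\,A_{2,3}=e_1^6-2e_2e_1^4-\tfrac{18}5e_3e_1^3+\tfrac95e_2^2e_1^2
+\tfrac{18}5e_3e_2e_1-\tfrac35e_3^2.
\]
Take $(g,n)=(2,1)$, so that $d=4$. By \eqref{eq:kappa}, the coefficient of $\pi^4L^4$ in
$V_{2,1}$ comes from $p=1$ and $p=2$, and equals
\[
\tfrac14\big(\cor{\tau_2^3}_2-\cor{\tau_2\tau_3}_2\big)=\tfrac{139}{23040}.
\]
No partition with $|\lambda|>4$ occurs in $A_{2,2}$, while $(3,2)$ and $(3,3)$ occur in
$A_{2,3}$. The monomial $x_1^2x_2^2x_3^2$ has coefficient $3$ in $e_3e_2e_1$ and coefficient
$1$ in $e_3^2$. So $B^+$ accounts for
\[
\tfrac14\cdot\tfrac1{1152}\big(\tfrac{54}5-\tfrac35\big)=\tfrac{51}{23040}
\]
of the total, and $B^-$ alone gives only $\frac{88}{23040}$.

\end{document}
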